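\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:decide}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\xhor}{\overline{X}}
\newcommand{\bd}{\partial_{\mathrm{hor}}X}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[When is the horofunction compactification a ball?]{When is the Horofunction Compactification of a Normed Space a Ball?}
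\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Schilling proved that the horofunction compactification of a polyhedral normed space is a closed ball whose interior is the space. We determine all norms with this property in dimension three, the first dimension with non-Busemann horofunctions. The property holds if and only if the horofunction boundary is a sphere, if and only if the space is locally connected at every horofunction, if and only if each edge of the dual ball satisfies an explicit condition on convex functions of one variable. For semialgebraic norms the property is decidable in dimension three, and we prove that it is undecidable in every dimension $n\ge9$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov \cite{gr} compactified a proper metric space by taking limits of its normalized distance functions. For a finite-dimensional normed space $X$, the resulting space $\xhor=X\cup\bd$ is governed by the dual unit ball $K$. Walsh \cite{wa} showed that the Busemann points of $\bd$ come in families indexed by the proper faces of $K$. He also showed that they exhaust $\bd$ exactly when the set of faces is closed, which is always so in dimension two but not in dimension three. Polyhedral norms were studied further in \cite{kmn,cks}. Kapovich and Leeb asked about the global topology.

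\begin{ques}\cite[Quest.~6.18]{kl}
For a polyhedral norm, is $\xhor$ homeomorphic to $K$ as a stratified space? For an arbitrary norm, is $\xhor$ homeomorphic to a closed ball?
\end{ques}

Ji and Schilling \cite{js} settled the first part by constructing a homeomorphism $\xhor\to K$ that takes $X$ onto $\inte K$. Smooth and planar norms are treated in \cite{sch}. Similar homeomorphisms exist for Euclidean Jordan algebras \cite{lp} and for finite-dimensional JB$^*$-triples \cite{ccl}. In all these cases every horofunction is a Busemann point, and $\bd$ is matched with $\partial K$ face by face. Such a matching is impossible when there are other horofunctions, because the Busemann points already use up all of $\partial K$.

We show that $\xhor$ can then still be a ball with interior $X$, and in dimension three we determine exactly when it is. No regularity or symmetry of the norm is assumed.

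\begin{thmA}
For a three-dimensional normed space $X$ with dual unit ball $K$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a homeomorphism $\xhor\to K$ taking $X$ onto $\inte K$.
\item[(b)] The boundary $\bd$ is homeomorphic to $S^2$.
\item[(c)] The space $X$ is locally connected at every horofunction.
\item[(d)] Every edge of $K$ is tame.
\end{itemize}
In this case the map $m\colon\xhor\to K$ of \eqref{eq:m} is a uniform limit of homeomorphisms as in \textup{(a)}.
\end{thmA}

Condition (d) can be read off from the norm. An edge of $K$ has two sides. On a side where no facet adjoins the edge, we restrict the norm to a sequence of parallel lines and obtain convex functions of one variable as limits, which we call profiles. The edge is tame if the nontrivial profiles on each side do not depend on the sequence of directions used, and if the two sides have no nontrivial profile in common (Definition~\ref{def:tame}). For a polytope there is nothing to check. The map $m$ sends the Busemann points of each face into that face, so the last assertion says that the face structure can be respected up to an arbitrarily small error.

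For the proof we cut $\xhor$ into two-dimensional slices, show that these are discs, and reassemble them with a theorem of Dyer and Hamstrom.

One would like a comparable criterion in all dimensions. In Theorem~\ref{thm:model} we compute $\xhor$ explicitly for a family of norms on $\RR^n$, $n\ge3$. The family contains balls with non-Busemann points as well as compactifications that are not locally connected. It also shows that (c) does not imply (a) for any $n\ge4$. In high dimensions it rules out every effective criterion.

\begin{thmB}
Consider norms on $\RR^n$ whose unit ball is given as a semialgebraic set over $\mathbb Q$. For $n=3$ there is an algorithm deciding whether \textup{(a)} holds. For each $n\ge9$ there is no such algorithm, even for symmetric norms, and none deciding whether $\xhor$ is homeomorphic to a closed ball.
\end{thmB}

We leave decidability open for $4\le n\le8$. Also, $\xhor$ can be a closed ball whose interior is strictly larger than $X$ (Example~\ref{ex:fold}), and we do not classify the norms for which this happens.

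\subsubsection*{Outline of the paper}
Section~\ref{sec:pre} collects topological tools and introduces the map $m$. Section~\ref{sec:edge} describes the sequences converging to horofunctions over an edge. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:decide} in Section~\ref{sec:high}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We identify $X$ and its dual with $\RR^n$, with inner product $\pair{\cdot}{\cdot}$ and Euclidean length $|\cdot|$. For a compact convex set $F$ put $\sigma_F(x)=\max_{q\in F}\pair qx$. The possibly asymmetric norm of $X$ is $\|\cdot\|=\sigma_K$. A \emph{face} of $K$ is a convex extreme subset, not necessarily exposed. \emph{Edges} and \emph{facets} are the faces of dimension $1$ and $n-1$, and $\ri$ denotes relative interior.

We identify $z\in X$ with the function
\[
h_z(x)=\sigma_K(z+x)-\sigma_K(z).
\]
It belongs to the set $\mathcal H$ of convex functions that vanish at $0$ and have gradient in $K$ almost everywhere. With locally uniform convergence, $\mathcal H$ is compact and metrizable. The \emph{horofunction compactification} $\xhor$ is the closure of $X$ in $\mathcal H$, and $\bd=\xhor\setminus X$. The conventions of \cite{js,wa} are obtained by replacing $x$ with $-x$ and $K$ with $-K$.

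Translations act on $\mathcal H$ by $T_ah(x)=h(a+x)-h(a)$, preserving $X$ and $\bd$. By \cite[Thm.~1.1]{wa}, the Busemann points are the functions $T_a\sigma_F$ with $F$ a proper face. Translating $K$ adds the same linear function to all elements of $\mathcal H$. We may therefore move any chosen point of $K$ to the origin.

\subsection{Some plane topology}
A sequence of sets \emph{converges to a point} $p$ if each neighbourhood of $p$ contains all but finitely many of them.

\begin{defi}
Let $P$ be a manifold which is open and dense in a compact metric space $\Sigma$. Then $P$ is \emph{locally connected at} $p\in\Sigma$ if each neighbourhood $U$ of $p$ contains a neighbourhood $V$ of $p$ such that any two points of $V\cap P$ are joined by a path in $U\cap P$.
\end{defi}

Equivalently, any two sequences in $P$ converging to $p$ can be joined, term by term from some index on, by connected subsets of $P$ converging to $p$. It suffices to achieve this along a subsequence, and the subsets can be taken to be paths.

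\begin{lem}\label{lem:disc}
Suppose that $P$ is homeomorphic to $\RR^2$ and locally connected at every point of $\Sigma$, and that $J=\Sigma\setminus P$ has more than one point. Then $\Sigma$ is a closed disc with boundary $J$.
\end{lem}

\begin{proof}
An arc \emph{spans} $J$ if it meets $J$ exactly in its two ends. We use two classical results, see \cite{wil}. A nondegenerate metric continuum separated by each pair of its points is a circle (Moore). A locally connected metric continuum containing a circle $J$ is a disc with boundary $J$ if spanning arcs exist, each of them separates, and no closed proper subset of one separates (Zippin \cite{zip}).

The hypothesis makes $\Sigma$ a locally connected continuum. The set $J$ is a continuum because $P$ has one end. Each point of $J$ is the end of a path otherwise in $P$: join consecutive terms of a sequence converging to it. Hence any two points $a\ne a'$ of $J$ are the ends of a spanning arc.

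Let $\eta$ be any such arc. By the Schoenflies theorem, it cuts $P$ into two half-planes $P_1,P_2$. By local connectedness, each point of $J\setminus\{a,a'\}$ lies in the closure of exactly one of them. Thus $\eta$ separates $\Sigma$. A closed half-plane has one end, so each $J\cap\cl P_i$ is a continuum containing $a$ and $a'$, and hence further points. So $\{a,a'\}$ separates $J$, and $J$ is a circle. Finally, if $\eta'\subsetneq\eta$ is closed, then $P\setminus\eta'$ is connected and dense in $\Sigma\setminus\eta'$.
\end{proof}

A continuous open map $f$ between metric spaces is \emph{$0$-regular} if each neighbourhood $U$ of each point contains a neighbourhood $V$ of that point such that, for all $s$, any two points of $V\cap f^{-1}(s)$ are joined by a path in $U\cap f^{-1}(s)$.

\begin{thm}[Dyer and Hamstrom \cite{dh}, see also \cite{hd}]\label{thm:DH}
Let $f$ be a $0$-regular map of a compact metric space $Y$ onto an interval $I$, all of whose fibres are closed discs. Then there is a homeomorphism $Y\to D^2\times I$ turning $f$ into the projection.
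\end{thm}

\subsection{The map $m$}
Let $\gamma$ be the standard Gaussian measure on $X$. For $h\in\mathcal H$ put
\begin{equation}\label{eq:m}
m(h)=\int\nabla h\,d\gamma=\int h(x)\,x\,d\gamma(x)\in K.
\end{equation}
The second expression shows that $m$ is continuous. This map takes the place of the toric moment map used in \cite{js}. On support functions it is the classical Steiner point; a related Steiner point of convex functions appears in \cite{sel}. Fibres and preimages under $m$ are always taken in $\xhor$.

\begin{lem}\label{lem:m}
The map $m$ has the following properties.
\begin{itemize}
\item[(i)] If $m(h)$ lies in a face $F$, then $\nabla h\in F$ almost everywhere.
\item[(ii)] The function $t\mapsto\pair{m(T_{ta}h)}{a}$ is strictly increasing, unless $h$ is affine on all lines parallel to $a$, in which case $T_{ta}h=h$ for all $t$. In particular, $m$ is injective on each translation orbit.
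\item[(iii)] There is a constant $C$ with $\pair{m(z)}{z}\ge\sigma_K(z)-C$ for all $z\in X$.
\item[(iv)] It maps $X$ homeomorphically onto $\inte K$, and $\bd$ onto $\partial K$.
\item[(v)] Preimages of connected subsets of $K$ are connected.
\item[(vi)] The fibre over an extreme point, or over a relative interior point of a facet, is a single point.
\end{itemize}
\end{lem}

\begin{proof}
(i) A probability measure on $K$ with barycentre in $F$ is carried by $F$.

(ii) For $t>t'$, convexity gives $\partial_ah(x+ta)\ge\partial_ah(x+t'a)$ almost everywhere. If the integrals agree, then $h$ is affine on almost every line parallel to $a$, and hence on all of them. The slopes coincide because $h$ is Lipschitz.

(iii) Put $L=\max_{q\in K}|q|$. Euler's identity gives
\[
\pair{\nabla\sigma_K(z+x)}{z}\ge\sigma_K(z+x)-L|x|\ge\sigma_K(z)-2L|x|.
\]
Now integrate over $x$.

(iv) By (i) and (ii), $m$ maps $X$ injectively into $\inte K$. If $|z_k|\to\infty$, $z_k/|z_k|\to u$ and $m(z_k)\to q$, then $\pair qu=\sigma_K(u)$ by (iii). So $m(\bd)\subset\partial K$, and $m\colon X\to\inte K$ is proper. By invariance of domain it is a homeomorphism. Compactness gives $m(\xhor)=K$.

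(v) If $U\subset K$ is convex and relatively open, then $m^{-1}(U)$ has the connected dense subset $m^{-1}(U\cap\inte K)$. Each fibre is a nested intersection of closures of such preimages, so it is connected. The claim follows since $m$ is a closed map.

(vi) For extreme points use (i). Now let $0\in\ri F$ for a facet $F$ with outer unit normal $u$, and let $z_k\to h$ with $m(h)=0$. Write $z_k=a_k+\rho_ku$ with $\rho_k=\max(\pair{z_k}{u},0)$. As $K$ contains a half-ball $\{p:|p|\le\delta,\ \pair pu\le0\}$, (iii) gives
\[
\delta|a_k|\le\sigma_K(z_k)\le|m(z_k)|\,|a_k|+C.
\]
Along a subsequence, $a_k\to a$ and $\rho_k\to\infty$. The directional derivative of $\sigma_K$ at $u$ is $\sigma_F$, so $h=T_a\sigma_F$. By (ii) there is only one such $h$ with $m(h)=0$.
\end{proof}

\begin{rem}
By (i), $m(T_a\sigma_F)\in\ri F$. For a polyhedral norm all horofunctions have this form, so $m$ is a homeomorphism by (ii). This recovers the theorem of Ji and Schilling with a different map.
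\end{rem}

Given $v\ne0$, define the \emph{height} $c(h)=\pair{m(h)}{v}$. By (ii), $c$ maps each line $z+\RR v\subset X$ homeomorphically onto $I=(-\sigma_K(-v),\sigma_K(v))$. For $s\in I$ let $\pi_s(z)$ be the point of height $s$ on this line. It depends continuously on $(s,z)$.

\section{The horofunction compactification over an edge}\label{sec:edge}

In this section and the next, $n=3$. By Lemma~\ref{lem:m}, a fibre of $m$ with more than one point lies over a relative interior point of an edge.

\subsection{Tame edges}
Let $E$ be an edge and $q\in E$. Choose $v$ \emph{transverse} to $E$, meaning that $\pair Ev=[\alpha,\beta]$ with $\alpha<\beta$. Let $W$ be the plane orthogonal to the direction of $E$, so that $X=W\oplus\RR v$. Parametrize the unit vectors $u_\theta$ of $W$ by angle. The normal cone
\[
N_E=\{w\in W:\sigma_K(w)=\pair qw\}
\]
corresponds to an interval of angles $[\theta_-,\theta_+]$ of length less than $\pi$, possibly a point. We say that $(\theta_k)$ \emph{approaches $E$ from the side $\pm$} if $\theta_k\to\theta_\pm$ and $\pm(\theta_k-\theta_\pm)>0$. This side is \emph{curved} if
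\[
\sigma_K(u_{\theta_k})-\pair{q}{u_{\theta_k}}=o(|\theta_k-\theta_\pm|)
\]
for such sequences. Geometrically, no facet adjoins $E$ on that side.

\begin{defi}\label{def:tame}
A \emph{profile} along $(\theta_k)$ is a function $\varphi\colon\RR\to\RR$ with all slopes in $[\alpha,\beta]$ such that, for some $r_k>0$ and $t_k\in\RR$,
\[
\varphi(t)=\lim_{k\to\infty}\big(\|r_ku_{\theta_k}+(t_k+t)v\|-\|r_ku_{\theta_k}+t_kv\|\big).
\]
It is \emph{trivial} if $\varphi'\in\{\alpha,\beta\}$ almost everywhere. The edge $E$ is \emph{tame} if the following hold.
\begin{itemize}
\item[(T1)] A nontrivial profile along one sequence approaching $E$ from a curved side is a profile along every sequence approaching from that side.
\item[(T2)] If both sides are curved, then no nontrivial profile arises from both.
\end{itemize}
\end{defi}

All arguments below work for any choice of $v$ at each edge, so these choices do not affect Theorem~\ref{thm:main}.

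\subsection{Converging sequences}\label{sec:conv}
Fix $q\in\ri E$ and translate $K$ so that $q=0$. The section $K_0=K\cap v^\perp$ is a planar convex body with $0$ as an extreme point. Since $\alpha<0<\beta$,
\begin{equation}\label{eq:section}
\text{each }p\in K\setminus E\text{ agrees on $W$ with a positive multiple of a point of }K_0\setminus\{0\}.
\end{equation}
Indeed, $\delta p+(1-\delta)e\in K_0$ for small $\delta>0$ and suitable $e\in E$. Put
\[
\Psi=\{h\in\mathcal H:m(h)=0\},\qquad\Phi=\Psi\cap\xhor .
\]
By Lemma~\ref{lem:m}(i), each $h\in\Psi$ satisfies $h(w+tv)=h(tv)$ for $w\in W$. Exactly one translate of $\sigma_E$ lies in $\Phi$; we call it $b$. Within $\Psi$, the symbol $0$ denotes the zero function.

A sequence $(w_k)$ in $W$ is \emph{admissible} if
\[
\pair{p}{w_k}\longrightarrow-\infty\qquad\text{for every }p\in K\setminus E.
\]
This property survives convex combinations and multiplication by factors $\lambda_k\ge1$.

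\begin{prop}\label{prop:char}
Let $z_k=w_k+t_kv$ with $w_k\in W$ and $c(z_k)\to0$. Then $m(z_k)\to0$ if and only if $(w_k)$ is admissible.
\end{prop}

\begin{proof}
Write $p_k=m(z_k)$, and suppose first that $p_k\to0$. By \eqref{eq:section} it suffices to test $p\in K_0\setminus\{0\}$. The point $p/2$ is relatively interior to the triangle $\conv(E\cup\{p\})$. So it lies in $\inte K$, or in the relative interior of a facet containing $0$ and $p$. In both cases $p_k+p/2\in K$ for large $k$. For $x\in W$, Lemma~\ref{lem:m}(iii) now gives
\[
h_{z_k}(x)\ge\pair{p_k+\tfrac12p}{z_k+x}-\sigma_K(z_k)\ge-C+\tfrac12\pair{p}{w_k}+\pair{p_k+\tfrac12p}{x}.
\]
The left side tends to $0$, because all accumulation points of $(z_k)$ lie in $\Phi$. Hence $\limsup\pair{p}{w_k}\le2C-\pair px$ for every $x\in W$, and so $\pair p{w_k}\to-\infty$.

Conversely, let $(w_k)$ be admissible, and suppose that $p_k\to p\ne0$ along a subsequence. For large $k$ there is $e_k\in E\cap(-E)$ with $\pair{e_k}{v}=c(z_k)$. The points $y_k=(p_k-e_k)/2\in K_0$ tend to $p/2$, and Lemma~\ref{lem:m}(iii) gives
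\[
\pair{y_k}{w_k}=\pair{y_k}{z_k}\ge-C/2.
\]
As $0$ is extreme in $K_0$, a line in $v^\perp$ strictly separates it from $\{y\in K_0:|y|\ge|p|/4\}$. This line meets $K_0$ in a segment, on which $\pair{\cdot}{w_k}\to-\infty$ uniformly. But for large $k$ the segment contains $\lambda_ky_k$ for some $\lambda_k\in(0,1)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:slide}
If $z_k\in X$ converges to $h\in\Phi$ and $s_k\to c(h)$, then $\pi_{s_k}(z_k)\to h$.
\end{cor}

\begin{proof}
Write $z_k'=\pi_{s_k}(z_k)=z_k+\tau_kv$, and let $h'$ be the limit of a subsequence along which the $\tau_k$ have constant sign. By Proposition~\ref{prop:char}, $h'\in\Phi$. The functions $t\mapsto h_{z'_k}(tv)-h_{z_k}(tv)$ are monotone, and hence so is $t\mapsto(h'-h)(tv)$. Thus $\partial_v(h'-h)$ has constant sign on $X$. Its Gaussian mean is $0$, so $h'=h$.
\end{proof}

We write $z(w)=\pi_0(w)$ for $w\in W$. We have shown that every point of $\Phi$ is a limit of points $z(w_k)$ with $(w_k)$ admissible, and that every such limit lies in $\Phi$.

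\subsection{Moving along rays}
Let $\mathcal C$ be the set of convex functions on $\RR$ that are constant or tend to $+\infty$ at both ends. Define
\[
\ell(\varphi)=\int_\RR e^{\min\varphi-\varphi(t)}\,dt\in(0,\infty].
\]
This is infinite exactly for constants, and it is continuous on $\mathcal C$. At a nonconstant function, continuity follows by dominated convergence. At a constant, observe that if $|\varphi'|\le1/T$ on $[-T,T]$, then $\varphi\le\min\varphi+1$ on an interval of length $T$ adjacent to a minimum point, so $\ell(\varphi)\ge T/e$.

Applying $\ell$ to $t\mapsto h(tv)$ gives a continuous function $\ell$ on $X\cup\Psi$. It is constant on the lines of $X$ parallel to $v$. We will also use the following fact.
\begin{itemize}
\item[($*$)] Suppose that two sequences of translates of the same functions $\varphi_k\in\mathcal C$ converge, up to additive constants, to the restrictions to $\RR v$ of $h,h'\in\Psi\setminus\{0\}$. Then $h=h'$.
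\end{itemize}
Indeed, the minimum points stay bounded in both sequences. So $h'$ is a translate of $h$, and Lemma~\ref{lem:m}(ii) applies.

\begin{lem}\label{lem:ray}
The function $\ell$ has the following properties.
\begin{itemize}
\item[(i)] For $w\in W$, the value $\ell(\lambda w)$ is nondecreasing in $\lambda>0$.
\item[(ii)] If $z(w_k)\to h\in\Phi$ and $z(\lambda_kw_k)\to h'$ with $\lambda_k\ge1$, then $h'\in\Phi$ and $\ell(h')\ge\ell(h)$, with equality only if $h'=h$.
\item[(iii)] We have $\ell(h)>\ell(b)$ for $h\in\Psi\setminus\{b\}$.
\item[(iv)] If $(w_k)$ is admissible and $\sigma_K(w_k)\to0$, then $z(w_k)\to b$.
\end{itemize}
\end{lem}

\begin{proof}
Translate $t\mapsto\sigma_K(w+tv)$ and subtract a constant to obtain $\varphi_w$ with $\varphi_w(0)=\min\varphi_w=0$. For $\lambda w$ we may take the function $\lambda\varphi_w(t/\lambda)$, which is at most $\varphi_w(t)$ if $\lambda\ge1$. This proves (i) and the inequality in (ii). Also $h'\in\Phi$, since $(\lambda_kw_k)$ is admissible.

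If $\ell(h)=\ell(h')=\infty$, then $h=h'=0$. Suppose that the common value is finite. Along a subsequence, $\varphi_{w_k}$ and $\lambda_k\varphi_{w_k}(\cdot/\lambda_k)$ converge to normalized translates $\varphi\ge\tilde\varphi$ of the restrictions of $h$ and $h'$. As $\int e^{-\varphi}=\int e^{-\tilde\varphi}$, they coincide. So $h=h'$ by Lemma~\ref{lem:m}(ii).

Part (iii) follows in the same way, because a normalized function with slopes in $[\alpha,\beta]$ is at most $\sigma_E(tv)$. For (iv), the inequality $\sigma_K(w_k+tv)\ge\sigma_E(tv)$ gives $\ell(w_k)\le e^{\sigma_K(w_k)}\ell(b)$. Now apply (iii) to the accumulation points of $z(w_k)$.
\end{proof}

\begin{lem}\label{lem:side}
Admissible sequences and profiles are related as follows.
\begin{itemize}
\item[(i)] Every admissible sequence has a subsequence which lies in $N_E$, or whose angles approach $E$ from a curved side.
\item[(ii)] If $(\theta_k)$ approaches $E$ from a curved side, there are $r_k^0>0$ such that $(r_k^0u_{\theta_k})$ is admissible and $\sigma_K(r_k^0u_{\theta_k})\to0$.
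\item[(iii)] For such $(\theta_k)$ and $h\in\Psi\setminus\{b\}$, the function $t\mapsto h(tv)$ is a profile along $(\theta_k)$ if and only if $z(r_ku_{\theta_k})\to h$ for some $r_k>0$. In this case $r_k>r_k^0$ for large $k$.
\end{itemize}
\end{lem}

\begin{proof}
We treat the side $+$. Put $u=u_{\theta_+}$ and $u'=u_{\theta_++\pi/2}$, so that $u_{\theta_k}$ is a positive multiple of $u+\varepsilon_ku'$ with $\varepsilon_k>0$, $\varepsilon_k\to0$. The directional derivative of $\sigma_K$ is given by
\[
\lim_{\varepsilon\downarrow0}\sigma_K(u+\varepsilon u')/\varepsilon=\max\{\pair{p}{u'}:p\in K,\ \pair pu=0\}.
\]
No point of $K\setminus E$ vanishes on $W$. Hence the side is curved if and only if
\begin{equation}\label{eq:curved}
\pair{p}{u'}<0\quad\text{for all }p\in K\setminus E\text{ with }\pair pu=0.
\end{equation}

(i) The directions of an admissible sequence accumulate only in $N_E$. If the side is not curved, some $p\in K\setminus E$ has $\pair{p}{u_{\theta_k}}>0$ for large $k$, which excludes admissibility.

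(ii) As $\sigma_K(u_{\theta_k})=o(\varepsilon_k)$, we can arrange $r_k^0\varepsilon_k\to\infty$ and $r_k^0\sigma_K(u_{\theta_k})\to0$. Admissibility follows from \eqref{eq:curved}.

(iii) The ``if'' part is clear. Let $r_k,t_k$ define the profile. Then $\ell(r_ku_{\theta_k})\to\ell(h)>\ell(b)$, while $\ell(r_k^0u_{\theta_k})\to\ell(b)$. So $r_k>r_k^0$ for large $k$, and $(r_ku_{\theta_k})$ is admissible. Any accumulation point $h'$ of $z(r_ku_{\theta_k})$ therefore lies in $\Phi$ and has $\ell(h')=\ell(h)$. Either both functions are zero, or they agree by~($*$).
\end{proof}

Each nontrivial profile is the restriction to $\RR v$ of a unique $h\in\mathcal H$ with gradient in $E$, and $m(h)\in\ri E$. For the choice $q=m(h)$, this $h$ lies in $\Psi\setminus\{b\}$. Conversely, elements of $\Psi\setminus\{b\}$ never restrict to trivial profiles. So Lemma~\ref{lem:side}(iii), applied to all $q\in\ri E$, turns (T1) and (T2) into statements about limits in $\Phi\setminus\{b\}$.

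\subsection{Examples}

\begin{ex}\label{ex:walsh}
Walsh \cite{wa} found a non-Busemann point for the norm
\[
\|(x,y,t)\|=\max\big(|x|+|t|,\sqrt{x^2+y^2}\big).
\]
Take the edge $E=\{(1,0)\}\times[-1,1]$ and $v=(0,0,1)$. For small $|\theta|$ we have $\|ru_\theta+tv\|=r\cos\theta+\max(|t|,r(1-\cos\theta))$. Both sides are curved, and both give the profile $\max(|t|,1)-1$. So (T2) fails, and by Theorem~\ref{thm:main} the boundary is not a sphere.
\end{ex}

\begin{ex}\label{ex:semi}
A semialgebraic norm always satisfies (T1). Let $\varphi$ be a profile from the side $+$, and let $j\ge1$. Consider the unit vectors $u_\theta$ for which some function $t\mapsto h_{ru_\theta+t_0v}(tv)$ is within $1/j$ of $\varphi$ on the finite set $\frac1j\mathbb Z\cap[-j,j]$. They form a semialgebraic set accumulating at $u_{\theta_+}$ from the side $+$. This set contains an arc $\theta_+<\theta<\theta_++\delta_j$. The functions are uniformly Lipschitz, so $\varphi$ is a profile along every sequence from that side.
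\end{ex}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{From a sphere to tame edges}

\begin{prop}\label{prop:bd}
If $\bd$ is homeomorphic to $S^2$, then every edge is tame.
\end{prop}

\begin{proof}
Fix $E$, $v$ and $q=0$ as in Section~\ref{sec:conv}, and put $R=\{h\in\bd:c(h)=0\}$.

\emph{Step 1: the fibre inside $R$.} Let $R'\subset R$ consist of the functions that are not affine on all lines parallel to $v$. It contains $\Phi\setminus\{0\}$. By Lemma~\ref{lem:m}(ii), the map $(h,t)\mapsto T_{tv}h$ is a homeomorphism from $R'\times(-1,1)$ onto the open set
\[
\{h\in\bd:c(T_{-v}h)<0<c(T_vh)\}.
\]
In particular $R'$ is open in $R$. We deduce three facts.
\begin{itemize}
\item[(P1)] A subset of $\Phi\setminus\{0\}$ homeomorphic to an open interval is open in $R$.
\item[(P2)] No arc with endpoint $b$ is a neighbourhood of $b$ in $R$.
\item[(P3)] The fibre $\Phi$ contains no circle.
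\end{itemize}
The first two follow from invariance of domain. For the third, the product structure shows that $\Phi$ has empty interior in $\bd$, and $\bd\setminus\Phi$ is connected by Lemma~\ref{lem:m}(v). A circle in $\Phi$ would contradict the Jordan curve theorem.

\emph{Step 2: branches.} Let $(\theta_k)$ approach $E$ from a curved side. With $r^0_k$ as in Lemma~\ref{lem:side}, let $S_k$ be the closure in $\xhor$ of $\{z(ru_{\theta_k}):r\ge r_k^0\}$. We call a Hausdorff limit $S$ of a subsequence of $(S_k)$ a \emph{branch}. It is a continuum in $\Phi$ containing $b$, and $\ell$ is injective on it by Lemma~\ref{lem:ray}(ii). So $S$ is either $\{b\}$ or an arc starting at $b$ along which $\ell$ increases. Only its last point can be $0$. By Lemma~\ref{lem:ray}(iv) and Lemma~\ref{lem:side}, each point of $\Phi\setminus\{b\}$ lies on a branch.

By (P3), two branches meet in a common initial segment. By (P1), they are therefore nested or meet only in $b$, and no three nondegenerate branches pairwise meet only in $b$. Hence all but at most three points of $\Phi$ are interior points of branches. By (P1) again, $\Phi\cap\cl(R\setminus\Phi)$ is finite.

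\emph{Step 3: condition \textup{(T1)}.} For a curved side $\pm$ and small $\delta>0$, let $G_\delta^\pm$ be the union of the faces of $K_0$ exposed by the $u_\theta$ with $0<\pm(\theta-\theta_\pm)<\delta$. This is a connected subset of the boundary curve of $K_0$, and it misses $0$ by \eqref{eq:section}. It converges to $0$ as $\delta\to0$. Indeed, on the side $+$ any accumulation point $y$ has $\pair yu=0$ and $\pair{y}{u'}\ge0$, so $y=0$ by \eqref{eq:curved}. Thus
\[
\bigcap_{\delta>0}\cl m^{-1}(G^\pm_\delta)
\]
is a continuum in the finite set $\Phi\cap\cl(R\setminus\Phi)$. It is a single point $e_\pm$.

Let $S$ be a branch from this side. Choose an accumulation point $f_k\in S_k$ of $z(ru_{\theta_k})$ as $r\to\infty$. Lemma~\ref{lem:m}(iii) gives $\pair{m(z(w))}{w}\ge\sigma_{K_0}(w)-C$ for $w\in W$. So $m(f_k)$ lies in the face of $K_0$ exposed by $u_{\theta_k}$, and hence $f_k\to e_\pm$. Since $f_k$ is approximated arbitrarily far out on its ray, Lemma~\ref{lem:ray}(ii) shows that $e_\pm$ maximizes $\ell$ on $S$.

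Thus every branch from this side runs from $b$ to $e_\pm$. By (P3) there is only one such branch $S_\pm$. Therefore $S_k\to S_\pm$ for every sequence approaching from this side, and (T1) follows from Lemma~\ref{lem:side}(iii).

\emph{Step 4: condition \textup{(T2)}.} Let both sides be curved. A point $y\in K_0\setminus\{0\}$ cannot have an outer normal $u_\theta$ with $\theta\in[\theta_-,\theta_+]$. Otherwise $\theta'\mapsto\pair{y}{u_{\theta'}}$ would have a simple zero at $\theta$, whereas $\sigma_K(u_{\theta'})=o(|\theta'-\theta|)$. So $G_\delta^+\cup G_\delta^-\cup\{0\}$ is a neighbourhood of $0$ in the boundary curve of $K_0$, and
\[
\Phi\cap\cl(R\setminus\Phi)=\{e_+,e_-\}.
\]
Suppose that $S_+$ and $S_-$ share a point other than $b$. Then they are nested, so $\Phi=S_+\cup S_-$ is an arc with endpoint $b\notin\{e_+,e_-\}$. This arc is a neighbourhood of $b$ in $R$, contrary to (P2).
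\end{proof}

\subsection{From tame edges to local connectedness}

\begin{prop}\label{prop:dc}
If every edge is tame, then $X$ is locally connected at every $h\in\bd$.
\end{prop}

\begin{proof}
If $h$ is the only point of its fibre, the preimages of convex neighbourhoods of $m(h)$ form a neighbourhood basis, and Lemma~\ref{lem:m}(iv) gives the claim. Otherwise $h\in\Phi$ for some edge $E$. Take two sequences in $X$ converging to $h$. By Corollary~\ref{cor:slide} we may slide them along $v$ and assume that they are $z(w_k)$ and $z(w_k')$. We pass to a subsequence so that both are as in Lemma~\ref{lem:side}(i).

Suppose that $h=b$. There are admissible positive multiples $\tilde w_k,\tilde w'_k$ of $w_k,w'_k$ on which $\sigma_K$ tends to $0$. This is Lemma~\ref{lem:side}(ii) on a curved side, and $\sigma_K$ vanishes on $N_E$. Join $w_k,\tilde w_k,\tilde w'_k,w'_k$ in this order by three segments. Their images under $z$ converge to $b$. For the middle segment this follows from convexity of $\sigma_K$ and Lemma~\ref{lem:ray}(iv). For the two radial segments it then follows from Lemma~\ref{lem:ray}(i) and (iii).

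Suppose that $h\ne b$. Neither sequence lies in $N_E$, by Lemma~\ref{lem:ray}(iv). By (T2), their angles $\theta_k,\theta'_k$ approach $E$ from the same curved side. By (T1), the distance from $h$ to the curve $\{z(ru_\theta):r>0\}$ tends to $0$ as $\theta$ approaches from that side. Let $J_k$ be the closed interval between $\theta_k$ and $\theta'_k$. We can then choose open neighbourhoods $U_k$ converging to $h$ such that $O_k=z^{-1}(U_k)$ contains $w_k,w'_k$ and meets every open ray with angle in $J_k$.

Let $\Gamma_k$ be the union of all segments on these rays with both ends in $O_k$. In polar coordinates, $\Gamma_k$ is open in $J_k\times(0,\infty)$ and has a nonempty interval over each point of $J_k$. So it is connected, and it contains $w_k$ and $w'_k$. By Lemma~\ref{lem:ray}(i) and (ii), the sets $z(\Gamma_k)$ converge to $h$.
\end{proof}

\subsection{From local connectedness to a ball}

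\begin{prop}\label{prop:ca}
If $X$ is locally connected at every horofunction, then $\xhor$ is a closed $3$-ball with interior $X$.
\end{prop}

\begin{proof}
\emph{Step 1: the slices are discs.} Let $v\ne0$ be arbitrary, and let $Y$ be the image of $\xhor$ under $h\mapsto(m(h),h|_{\RR v})$. This is a metrizable compactification of $X$, on which $m$ and $c$ are defined. By Lemma~\ref{lem:m}(i), it arises from $\xhor$ by collapsing each fibre over an edge not transverse to $v$. Put $X_s=X\cap c^{-1}(s)$. Let $p\in Y$ with $c(p)=s\in I$, and let $s_k\to s$. We claim:
\begin{itemize}
\item[(1)] The point $p$ is a limit of points of $X_{s_k}$.
\item[(2)] Any two such sequences are joined by paths in $X_{s_k}$ converging to $p$.
\end{itemize}
If $p$ is the only point of its fibre in $Y$, we can check both claims in $K$. For (1), approximate $m(p)$ by interior points and move these slightly towards fixed interior points above or below height $s$. For (2), use straight segments. Otherwise $m(p)$ is relatively interior to an edge transverse to $v$, and convergence to $p$ means the same in $Y$ as in $\xhor$. Take points or paths in $X$ converging to $p$, apply $\pi_{s_k}$, and use Corollary~\ref{cor:slide}.

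The set $X_s$ is homeomorphic to an open planar section of $K$. Taking $s_k=s$ and applying Lemma~\ref{lem:disc}, we see that $\Sigma_s=c^{-1}(s)\subset Y$ is a closed disc with interior $X_s$. The fibres of $m$ divide its boundary circle into continua. Only countably many of these can have more than one point.

\emph{Step 2: choice of $v$.} Call an edge $E$ \emph{singular} if some fibre $\Phi\subset\xhor$ over it has more than one point. Being connected, $\Phi$ then contains some $h\notin\{0,b\}$. By Lemma~\ref{lem:m}(ii), $m$ maps the translates of $h$ onto an open subinterval of $E$. None of them is a translate of $\sigma_E$, so all fibres over this subinterval have more than one point. The subinterval contains a point of rational height with respect to a standard basis vector transverse to $E$. By Step 1, applied to the three basis vectors, there are only countably many singular edges.

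We can thus choose $v$ transverse to all singular edges and such that $\sigma_K$ is differentiable at $\pm v$. Then $Y=\xhor$. Moreover, $\pm v$ expose extreme points of $K$, so exactly one point of $\xhor$ lies over each end of $I$.

\emph{Step 3: assembling the discs.} By (1), the map $c\colon c^{-1}(I)\to I$ is open. Each point of the disc $\Sigma_s$ is joined to $X_s$ by arbitrarily small paths in $\Sigma_s$, so (2) shows that $c$ is $0$-regular. Apply Theorem~\ref{thm:DH} over consecutive compact subintervals of $I$, and match the trivializations on the common discs. We obtain a height-preserving homeomorphism $c^{-1}(I)\to D^2\times I$, which takes $X$ onto $\inte D^2\times I$. Adding the two remaining points exhibits $\xhor$ as the suspension of $D^2$, with interior $X$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
For a three-dimensional normed space $X$ with dual unit ball $K$, the following are equivalent.
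\begin{itemize}
\item[(a)] There is a homeomorphism $\xhor\to K$ taking $X$ onto $\inte K$.
\item[(b)] The boundary $\bd$ is homeomorphic to $S^2$.
\item[(c)] The space $X$ is locally connected at every horofunction.
\item[(d)] Every edge of $K$ is tame.
\end{itemize}
In this case the map $m\colon\xhor\to K$ of \eqref{eq:m} is a uniform limit of homeomorphisms as in \textup{(a)}.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Propositions \ref{prop:bd}, \ref{prop:dc} and \ref{prop:ca} give (b)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(a).

If these conditions hold, then by Lemma~\ref{lem:m} each fibre of $m$ is a point or a non-separating continuum in the sphere $\bd$. Such sets are cell-like. A cell-like map between closed $3$-balls which restricts to a cell-like map between their boundaries is a uniform limit of homeomorphisms \cite[Thm.~A]{sie}. These homeomorphisms take interior to interior.
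\end{proof}

\section{Proof of Theorem \ref{thm:decide}}\label{sec:high}

\subsection{A family of norms}
The following construction is modelled on Walsh's norm in Example~\ref{ex:walsh}. Let $n\ge3$. Let $g\colon\RR^{n-1}\to[0,\infty)$ be even, positively homogeneous of degree one, and $C^2$ away from $0$. After multiplying $g$ by a small positive constant, we may assume that the Hessian of $\nu(w)=|w|+g(w)$ is positive definite on $w^\perp$ for all $w\ne0$. Then $\nu$ is a norm and $\nabla\nu$ is injective on $S^{n-2}$. On $X=\RR^{n-1}\times\RR$ we define the symmetric norm
\begin{equation}\label{eq:norm}
\|(w,t)\|=\max\big(|w|+|t|,\nu(w)\big)=|w|+\tfrac12|t-g(w)|+\tfrac12|t+g(w)|.
\end{equation}
Put $\Omega=\{\omega\in S^{n-2}:g(\omega)>0\}$ and $A=\cl\Omega$. Every centrally symmetric open subset of the sphere occurs as $\Omega$. Below, $\rho\ge0$ and $\omega\in S^{n-2}$ are polar coordinates.

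\begin{thm}\label{thm:model}
For the norm \eqref{eq:norm} there is a homeomorphism from $\xhor$ onto
\[
Z=\{(\rho\omega,s):|s|\le1,\ \rho\le1\}\cup\{(\rho\omega,s):|s|\le1,\ \omega\in A,\ \rho\le2-|s|\}\subset\RR^n
\]
which takes $X$ onto
\[
\{(\rho\omega,s):|s|<1,\ \rho<1\}\cup\{(\rho\omega,s):|s|<1,\ \omega\in\Omega,\ \rho<2-|s|\}.
\]
If $\Omega=\inte A$, the latter set is the interior of $Z$ in $\RR^n$.
\end{thm}

\begin{proof}
Give $(w,t)$ the coordinates $\xi=w/(1+|w|)$ and $a_\pm=t\pm g(w)$. Let $Y$ be the closure of the set of these triples in $\{|\xi|\le1\}\times[-\infty,\infty]^2$. For $|\xi|<1$ put
\[
e_\xi(x)=|w+x|-|w|,\qquad g_\xi(x)=g(w+x)-g(w),
\]
and for $|\xi|=1$ put $e_\xi=\pair{\xi}{\cdot}$ and $g_\xi=\pair{\nabla g(\xi)}{\cdot}$. Let $k_a(\tau)=|a+\tau|-|a|$ and $k_{\pm\infty}(\tau)=\pm\tau$. The formula
\[
h(x,\tau)=e_\xi(x)+\tfrac12k_{a_-}\big(\tau-g_\xi(x)\big)+\tfrac12k_{a_+}\big(\tau+g_\xi(x)\big)
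\]
extends $z\mapsto h_z$ to a continuous surjection $Y\to\xhor$.

This map is injective. The function $h(0,\cdot)$ determines $a_-\le a_+$. If $a_->-\infty$ or $a_+<\infty$, then $h(x,\tau)-h(0,\tau)\to e_\xi(x)$ as $\tau\to\infty$ or $\tau\to-\infty$, respectively, and $e_\xi$ determines $\xi$. In the remaining case $|\xi|=1$ and $h(x,\tau)=\pair{\nabla\nu(\xi)}{x}$, which again determines $\xi$. Thus $\xhor\cong Y$.

Now replace $a_\pm$ by the coordinates $s,d$ with $\tanh a_\pm=s\pm d$. For $|s|<1$, the quantity $(a_+-a_-)/2$ increases strictly from $0$ to $\infty$ as $d$ runs from $0$ to $1-|s|$. Let $D(s,\cdot)$ be the inverse function, and put $D(\pm1,\cdot)=0$. Then $D$ is continuous on $[-1,1]\times[0,\infty]$. The space $Y$ consists of the triples $(\xi,s,d)$ with $|s|\le1$ and
\[
\begin{cases}
d=D(s,g(w))&\text{if }|\xi|<1,\\
d=1-|s|&\text{if }\xi\in\Omega,\\
0\le d\le1-|s|&\text{if }\xi\in A\setminus\Omega,\\
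d=0&\text{if }\xi\in S^{n-2}\setminus A.
\end{cases}
\]
For the third case take $\omega_k\in\Omega$ tending to $\xi$. As $0<g(\omega_k)\to0$, the products $r_kg(\omega_k)$ with $r_k\to\infty$ can have any limit in $[0,\infty]$.

Finally, map $(\xi,s,d)$ to $((1+d)\xi,s)$. For fixed $s$ and a fixed direction $\omega$ of $\xi$, the number $\rho=(1+d)|\xi|$ runs exactly once through $[0,2-|s|]$ if $\omega\in A$, and through $[0,1]$ otherwise. So we have a continuous bijection from the compact space $Y$ onto $Z$. The points of $X$ are those with $|\xi|<1$ and $|s|<1$, and their image is as stated.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $\Omega$ consist of two small antipodal open caps. Then $Z$ is a cylinder with two balls attached along standard boundary discs. So $\xhor$ is a closed ball with interior $X$. For $\xi\in A\setminus\Omega$ we have $\nabla g(\xi)=0$, and $(x,\tau)\mapsto\pair{\xi}{x}$ is a horofunction. It is not a Busemann point, because $(\xi,0)$ is the midpoint of $\{\xi\}\times[-1,1]\subset K$. Hence (a) holds for some norms with non-Busemann points in every dimension $n\ge3$.
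\end{ex}

\begin{ex}
Let $\Omega$ consist of a sequence of small caps with disjoint closures converging to a point, together with their antipodes. Then $A$ is not locally connected. The open subset $\{1<\rho<2-|s|\}$ of $Z$ is homeomorphic to $A\times\RR^2$. So $\xhor$ is not locally connected, and is not homeomorphic to a ball.
\end{ex}

\begin{ex}\label{ex:fold}
Let $\Omega$ be the complement of two antipodal points. Then $Z$ is a convex body, and $X$ is obtained from $\inte Z$ by removing a nonempty subset of a two-dimensional plane. So $\xhor$ is a closed ball, but (a) fails. For $n\ge4$ the plane has codimension at least two, so (c) holds. Thus the implication (c)$\Rightarrow$(a) fails in every dimension $n\ge4$.
\end{ex}

\subsection{The decision problem}
We use two results on homology spheres. By a theorem of Novikov (see \cite{vkf,cl}), there is a computable sequence of closed combinatorial $5$-manifolds with the homology of $S^5$, each either PL homeomorphic to $S^5$ or not simply connected, for which no algorithm decides which alternative holds. By Kervaire \cite{ker}, every PL homology $5$-sphere bounds a compact contractible PL manifold.

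\begin{thm}\label{thm:decide}
Consider norms on $\RR^n$ whose unit ball is given as a semialgebraic set over $\mathbb Q$. For $n=3$ there is an algorithm deciding whether \textup{(a)} holds. For each $n\ge9$ there is no such algorithm, even for symmetric norms, and none deciding whether $\xhor$ is homeomorphic to a closed ball.
\end{thm}

\begin{proof}
Let $n=3$. By Theorem~\ref{thm:main} and Example~\ref{ex:semi}, (a) fails exactly when some edge violates (T2). A profile is nontrivial exactly when its slopes on some open interval lie in a compact subset of $(\alpha,\beta)$. By the Arzel\`a--Ascoli theorem, failure of (a) is therefore equivalent to the following statement.

There are an edge with two curved sides, a transverse $v$, and $\delta>0$, such that for every $\varepsilon>0$ there are functions $\varphi_\pm(t)=h_{z_\pm}(tv)$ with these properties:
\begin{itemize}
\item the angle of the $W$-component of $z_\pm$ is within $\varepsilon$ of $\theta_\pm$, on the side $\pm$;
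\item on $[-1/\varepsilon,1/\varepsilon]$ we have $|\varphi_+-\varphi_-|\le\varepsilon$, and the difference quotients of $\varphi_+$ lie in $[\alpha-\varepsilon,\beta+\varepsilon]$;
\item on $[0,\delta]$ the difference quotients of $\varphi_+$ lie in $[\alpha+\delta,\beta-\delta]$.
\end{itemize}
Describe edges by their endpoints, and use unit vectors and their distances in place of angles. The statement then becomes a first-order sentence about the real field, which is decidable by Tarski's theorem.

Now let $n\ge9$, and let $M$ be a member of Novikov's sequence. Remove an open $5$-simplex from $M$ and multiply by $[0,1]^{n-8}$. The result is a compact PL manifold $Q$ of dimension $n-3$, which is either a PL ball or not simply connected. The double of a contractible manifold bounded by $M$ is a homotopy $6$-sphere, and hence a PL sphere by the generalized Poincar\'e theorem. So $M\times[0,1]$ embeds in $S^6$, and $Q$ embeds piecewise linearly in $\RR^{n-3}$. By searching through rational complexes and stellar equivalences, we can compute a realization of $Q$ as a rational polyhedron in $(-1,1)^{n-3}$. Put
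\[
\Gamma=\{(\lambda x,\lambda,\mu):x\in Q,\ 0\le\lambda\le\mu\}\subset\RR^{n-1}.
\]

The closure of the complement of $\Gamma\cup-\Gamma$ is a finite union of rational convex cones $\{w:l_{ji}(w)\le0\text{ for all }i\}$. We can compute the linear forms $l_{ji}$, and we list each system of forms together with its negative. Define $g(0)=0$ and
\[
g(w)=\varepsilon|w|\prod_j\sum_i\max\big(l_{ji}(w)/|w|,0\big)^3.
\]
This function is even, semialgebraic, and $C^2$ away from $0$. Tarski's algorithm finds a rational $\varepsilon>0$ satisfying the Hessian condition, and describes the unit ball of \eqref{eq:norm} over $\mathbb Q$. For this norm, $A=(\Gamma\cup-\Gamma)\cap S^{n-2}$ and $\Omega=\inte A$. By Theorem~\ref{thm:model}, $(\xhor,X)$ is homeomorphic to $(Z,\inte Z)$.

Suppose that $Q$ is a PL ball. Then so is the cone $\widehat Q=\Gamma\cap\{\mu=1\}$ over $Q$. Rescale $\RR^{n-1}$ radially so that the Euclidean ball becomes the cube. Then $Z$ becomes $[-1,1]^n$ with two disjoint polyhedra attached. Each is projectively equivalent to the product of $\widehat Q$ with a triangle, and so is a PL $n$-ball. Each meets the cube in a PL $(n-1)$-ball $\pm\widehat Q\times[-1,1]$ lying in both boundaries. Hence $Z$ is a PL ball, and (a) holds.

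Suppose that $Q$ is not simply connected. Let $O\subset Z$ consist of the points with $1<\rho<2-|s|$ and $\omega\in\Gamma\cap\{\lambda<\mu\}$. It is open in $Z$ and homeomorphic to the product of $\RR^2$ with the open cone over $Q$, so it is contractible. If $Z$ were a closed ball, $O$ would be an $n$-manifold with boundary. By invariance of domain its interior would be $O\cap\inte Z\cong\inte Q\times\RR^3$, which is not simply connected. This is impossible, since a manifold is homotopy equivalent to its interior. So $\xhor$ is not homeomorphic to a ball.

An algorithm for either question would thus decide whether $M$ is a sphere, contrary to Novikov's theorem.
\end{proof}

\end{document}
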